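# Region growing for flow expanders

Claude

*Autonomous unpublished manuscript*

**Abstract**

A graph is a *$\phi$-flow expander* if every demand that respects its degrees can be routed with congestion $1/\phi$. Anand recently showed that every other graph has a set $S$, holding at most half the volume, with at most $\alpha\,\phi\,\mathrm{vol}(S)\log(\mathrm{vol}(V)/\mathrm{vol}(S))$ boundary edges, where $\alpha=O(\log\log n)$. He conjectured that $\alpha=O(1)$ suffices. We show that the best possible $\alpha$ is $(\log\log n)^{1/2+o(1)}$. Bounded-degree graphs can force $\alpha=\Omega(\sqrt{\log\log n})$, so the conjecture is false. On the other hand, a set with $\alpha=O(\sqrt{\log\log n\cdot\log\log\log n})$ always exists and can be found in polynomial time. This improves the overhead of flow-expander decomposition from $O(\log n\log\log n)$ to $O(\log n\sqrt{\log\log n\cdot\log\log\log n})$. Our main tool is a region growing lemma that grows regions at all scales at once and splits the length of each edge into orthogonal parts, one for each scale.

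## 1 Introduction

Expander decomposition is one of the basic tools of graph algorithms [13, 23]. One deletes a small fraction of the edges so that each remaining component is well connected. In its strongest common form, each component must be a $\phi$-flow expander. If an $O(\phi\cdot\kappa)$ fraction of the edges is deleted, $\kappa$ is called the *overhead*. An overhead of $\Omega(\log n)$ is unavoidable, even if we ask only for conductance $\phi$ (see [4]).

The flow-cut gap of Leighton and Rao [14] shows that a graph that is not a $\phi$-flow expander has a cut of conductance $O(\phi\log n)$. Cutting recursively gives overhead $O(\log^2 n)$. Bansal, Jambulapati and Saranurak [4] reduced this to $O(\log n\cdot\exp(O(\sqrt{\log\log n})))$, building on [5]. The best bound known is $O(\log n\log\log n)$, due to Anand [1].

Anand's bound rests on a *fine-grained flow-cut gap*: a graph that is not a $\phi$-flow expander has a set $S$ with $0<\mathrm{vol}(S)\le\mathrm{vol}(V)/2$ and

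$$|\delta(S)|\le\alpha\,\phi\,\mathrm{vol}(S)\ln\frac{\mathrm{vol}(V)}{\mathrm{vol}(S)},\qquad \alpha=O(\log\log n).$$

The logarithms telescope along the recursion, so the overhead is $O(\alpha\log n)$. The factor $\log\log n$ is the one that appears in Seymour's refinement [22, 10] of region growing [14, 11]. Anand removes it for several layout problems. He conjectures that it can be removed from the fine-grained gap as well, which would give the optimal overhead.

In this paper we disprove the conjecture and determine $\alpha$ up to a factor of $O(\sqrt{\log\log\log n})$.

### Our results and techniques

A related use of region growing is the work of Barman and Chawla [6] on multi-route cuts. They split the length of every edge into two parts with separate budgets, and use averaging to find a region that is good for both. Because their metric changes from one subproblem to the next, they recurse inside regions and charge to the smaller side. Expander decomposition has the same feature, since each piece brings a new metric. Our recursion is similar, and we also split lengths, in our case into one part per scale.

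Call $\ln(\mathrm{vol}(V)/\mathrm{vol}(S))$ the *deficit* of a region $S$. It has about $\log\log n$ dyadic scales. Seymour's argument gives each scale its own slice of the radius, so the scales share the length additively. We instead grow a family of randomized regions for each scale, all at the same time, by solving one convex program. The length of an edge then splits into martingale differences, and each scale pays essentially for its own part. These parts are orthogonal, so it is their *squares* that add up to at most the squared length. This is the source of the square root.

The lower bound shows that the square root is real. We build a graph with one bottleneck at each of $L=\Theta(\log\log n)$ scales, all served by the same edges. These edges suffice for any one bottleneck, and this is all that a cut can test. A flow has to pass through all $L$ bottlenecks, and no path can advance through all of them at more than $O(1/\sqrt L)$ of full speed.

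Several ingredients are borrowed. Lemma 2 is the usual passage from an isoperimetric inequality to an $L_1$ log-Sobolev inequality [7]. Lemma 3 uses a standard entropy dissipation estimate (cf. [17]). Lemma 4 is a version of the forward–backward argument of Lyons and Zheng [16] (see also [18]). The recursion in Lemma 5 is familiar from the Parisi formula for spin glasses [19]. The lower bound is a lamplighter graph with lamps at many scales, in the spirit of [9].

Table 1 lists the results.

| Quantity | Previous best result | Our result |
|---|---|---|
| Fine-grained gap, upper bound | $O(\log\log n)$ [1] | $O(\sqrt{\log\log n\cdot\log\log\log n})$ |
| Fine-grained gap, lower bound | $\Omega(1)$, conjectured tight [1] | $\Omega(\sqrt{\log\log n})$ |
| Overhead of flow-expander decomposition | $O(\log n\log\log n)$ [1] | $O(\log n\sqrt{\log\log n\cdot\log\log\log n})$ |

Table 1: The upper bounds are Theorems 7 and 8. They are achieved in deterministic polynomial time for polynomially bounded integer capacities and node weights. The lower bound is Theorem 12.

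## 2 Problem set-up

Let $G=(V,E)$ be an undirected graph with capacities $c_e>0$ and node weights $A(v)>0$. For an unweighted graph, $c_e=1$ and $A(v)=\deg(v)$, so that $A(S)=\mathrm{vol}(S)$. A *demand* assigns amounts $\mathcal D(u,v)\ge0$ to unordered pairs of vertices. It *respects* $A$ if $\sum_v\mathcal D(u,v)\le A(u)$ for all $u$. The graph is a *$\phi$-flow expander* if every such demand can be routed fractionally with congestion at most $1/\phi$.

We consider two problems.

- *Fine-grained flow-cut gap.* Certify that $G$ is a $\phi$-flow expander, or find an *$\alpha$-sparse* set. This is a set $S$ with $0<A(S)\le A(V)/2$ and $c(\delta(S))\le\alpha\phi A(S)\ln(A(V)/A(S))$.
- *Flow-expander decomposition.* Partition $V$ into parts $Q$ such that each $G[Q]$, with the original node weights, is a $\phi$-flow expander. The cost is the total capacity between different parts.

Throughout, $n$ is an upper bound on the number of vertices and exceeds a suitable constant. We write $\Lambda=\sqrt{\ln\ln n\cdot\ln\ln\ln n}$.

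### LP relaxation

Let $\mu(v)=A(v)/A(V)$, and let $d$ be the shortest path metric of edge lengths $\ell_e\ge0$. For connected $G$ consider

$$\tilde z=\min\sum_e c_e\ell_e\qquad\text{s.t.}\qquad\mathbb E_{x,y\sim\mu}\,d(x,y)\ge1.\qquad\textbf{(FE-LP)}$$

The *product demand* $A(u)A(v)/A(V)$ respects $A$. By LP duality its optimal congestion is $A(V)/(2\tilde z)$. Any demand that respects $A$ can be routed with twice this congestion, by sending it through a random intermediate vertex drawn from $\mu$. Hence $\tilde z\ge\phi A(V)$ certifies that $G$ is a $\phi$-flow expander.

### Notation

- $\delta(S)$ is the set of edges with exactly one end in $S$.
- $D(p\|q)=\sum p\ln(p/q)$ is relative entropy, and $I(\cdot\,;\cdot)$ is mutual information.
- For $f\ge0$, $\mathrm{Ent}_\nu(f)=\mathbb E_\nu[f\ln f]-\mathbb E_\nu[f]\ln\mathbb E_\nu[f]$. This functional is convex and positively homogeneous, and hence subadditive.
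- We use Pinsker's inequality $\|p-q\|_1^2\le2D(p\|q)$. We also use Gibbs' inequality: $\mathbb E_p\ln Y\le D(p\|q)$ whenever $Y>0$ and $\mathbb E_qY\le1$.

## 3 Region growing at all scales

In this section $G$ is connected, $\mu$ is a positive distribution on $V$, and the edges have weights $w_e>0$ and lengths $\ell_e>0$. A set $S$ is *cheap* if $0<\mu(S)\le1/2$ and $w(\delta(S))<\mu(S)\ln(1/\mu(S))$.

**Lemma 1** *There is an absolute constant $C_0$ with the following property. If $\sum_e w_e\ell_e=1$ and $\mathbb E_{x,y\sim\mu}\,d(x,y)>C_0\Lambda$, then there is a cheap set.*

To *sweep* a function $f$ on $V$ is to test each set $\{f>\theta\}$, and its complement, for being cheap. We will sweep an explicit list of functions. For the rest of the section, **assume that no sweep finds a cheap set**. We deduce that the average distance is $O(\Lambda)$.

### 3.1 Soft partitions

A *soft partition* $Q$ assigns to each vertex $x$ a distribution $Q_x$ on a finite set $\Omega$. Its *regions* are the functions $x\mapsto Q_x(\omega)$, for $\omega\in\Omega$. Its *information* is $I(x;\omega)$, where $x\sim\mu$ and $\omega\sim Q_x$. Its *boundary* is $\sum_{uv\in E}w_{uv}\|Q_u-Q_v\|_1$. For an ordinary partition, the information is the average deficit and the boundary is twice the weight of the cut.

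**Lemma 2** *If the regions of $Q$ have been swept, then the information of $Q$ is at most its boundary.*

*Proof:* Let $f$ be a region and $S=\{f>\theta\}$. We claim that

$$w(\delta(S))\ge\mu(S)\ln(1/\mu(S))=\mathrm{Ent}_\mu(\mathbf 1_S).\tag{1}$$

For $\mu(S)\le1/2$ this holds because $S$ is not cheap. Otherwise we use the complement, together with the inequality $q\ln(1/q)\ge(1-q)\ln(1/(1-q))$ for $q\le1/2$.

Since $f=\int_0^\infty\mathbf 1_{\{f>\theta\}}\,d\theta$, subadditivity and (1) give $\mathrm{Ent}_\mu(f)\le\sum_{uv}w_{uv}|f(u)-f(v)|$. Summed over all regions, the left side is the information and the right side is the boundary. ■

### 3.2 A random walk

We fix $m+1$ scales:

$$R=\lceil\ln\ln n\rceil\ge2,\qquad m=\lceil\log_R\ln n\rceil,\qquad s_j=R^{\,j-m}\quad(0\le j\le m).$$

Thus $s_0\le1/\ln n$ and $s_m=1$.

Let $P$ be the Markov chain that moves along an edge $uv$ with probability $P(u,v)=\tau w_{uv}/(\ell_{uv}\mu(u))$, and otherwise stays in place. Here $\tau=s_0/K$, and $K$ is the least positive integer for which $P(u,u)\ge1/2$ for all $u$. The chain is reversible with respect to $\mu$. Let $Z_0,Z_1,\dots$ be the stationary walk. With the convention $\ell_{uu}=0$,

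$$\mathbb E\,\ell_{Z_tZ_{t+1}}^2=2\tau\sum_e w_e\ell_e=2\tau.\tag{2}$$

We sweep the functions $x\mapsto P^t(x,z)$ for all $z\in V$ and $0\le t\le1/\tau$. The first lemma says that the walk then forgets its starting point quickly.

**Lemma 3** *For $1\le T\le1/\tau$ we have $I(Z_0;Z_T)\le4/(\tau T)$.*

*Proof:* For any distribution $\nu$ we have $\mathrm{Ent}_\nu(f)\ge\mathrm{Var}_\nu(\sqrt f)$. To see this, normalize $\mathbb E_\nu f=1$. Then $\ln y\ge1-1/y$ gives

$$\mathbb E_\nu[f\ln f]\ge2(1-\mathbb E_\nu\sqrt f)\ge1-(\mathbb E_\nu\sqrt f)^2.$$

For $\nu=P(u,\cdot)$, the bound $\nu(u)\ge1/2$ gives $\mathrm{Var}_\nu(g)\ge\frac12\sum_v\nu(v)(g(u)-g(v))^2$. Therefore

$$\mathrm{Ent}_\mu(f)-\mathrm{Ent}_\mu(Pf)=\sum_u\mu(u)\,\mathrm{Ent}_{P(u,\cdot)}(f)\ge\tau\sum_{uv\in E}\frac{w_{uv}}{\ell_{uv}}\left(\sqrt{f(u)}-\sqrt{f(v)}\right)^2.\tag{3}$$

Let $f_z(x)=P^t(x,z)$ and $H_t=I(Z_0;Z_t)=\sum_z\mathrm{Ent}_\mu(f_z)$. For every edge, $\sum_z(\sqrt{f_z(u)}+\sqrt{f_z(v)})^2\le4$. Lemma 2, Cauchy–Schwarz and (3) now give

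$$H_t^2\le\Big(\sum_z\sum_{uv}w_{uv}|f_z(u)-f_z(v)|\Big)^2\le\frac{H_t-H_{t+1}}{\tau}\cdot4\sum_e w_e\ell_e=\frac4\tau(H_t-H_{t+1}).$$

So $1/H_t$ increases by at least $\tau/4$ in each step, unless $H_t$ reaches zero. ■

The second lemma says that the walk cannot drift far from a vertex that carries little information about it.

**Lemma 4** *Let $X$ be a random vertex, jointly distributed with $(Z_0,Z_T)$ in any way, and let $J=I(X;Z_0,Z_T)$. Then*

$$\mathbb E\,d(X,Z_T)-\mathbb E\,d(X,Z_0)\le2\sqrt{3\tau T(2J+1)}.$$

*Proof:* Generate $Z_1,\dots,Z_{T-1}$ from their law given the two endpoints, independently of $X$. The information between $X$ and the whole walk is still $J$.

Fix $\lambda>0$. Let $a_x(u,v)$ be $\lambda(d(x,v)-d(x,u))$ truncated to $[-1,1]$. This is antisymmetric in $u$ and $v$. Let $b_x(u)=\frac12\sum_vP(u,v)a_x(u,v)\in[-\frac12,\frac12]$, and define

$$Y_x=\prod_{t<T}\Big(1+\tfrac12a_x(Z_t,Z_{t+1})\Big)e^{-b_x(Z_t)},\qquad Y'_x=\prod_{t<T}\Big(1+\tfrac12a_x(Z_t,Z_{t+1})\Big)e^{\,b_x(Z_{t+1})}.$$

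For fixed $x$, consider the unconditioned stationary walk. Given the past, each factor of $Y_x$ has mean $(1+b)e^{-b}\le1$, where $b=b_x(Z_t)$. Given the future, reversibility shows that each factor of $Y'_x$ has mean $(1-b)e^b\le1$, where $b=b_x(Z_{t+1})$. So both products have mean at most 1.

Gibbs' inequality, applied to the law of the walk given $X$, yields $\mathbb E\ln Y_X+\mathbb E\ln Y'_X\le2J$. The $b$ terms in this sum telescope to $b_X(Z_T)-b_X(Z_0)\ge-1$. Write $a_t=a_X(Z_t,Z_{t+1})$ and $\ell_t=\ell_{Z_tZ_{t+1}}$. Since $2\ln(1+a/2)\ge a-a^2/2$ on $[-1,1]$ and $|a_t|\le\lambda\ell_t$, equation (2) gives

$$\mathbb E\sum_ta_t\le2J+1+\lambda^2\tau T.$$

Truncation affects only steps with $\lambda\ell_t>1$, and changes such a step by at most $\lambda\ell_t\le\lambda^2\ell_t^2$. By (2), these changes total at most $2\lambda^2\tau T$ in expectation. Hence

$$\lambda\,\mathbb E[d(X,Z_T)-d(X,Z_0)]\le2J+1+3\lambda^2\tau T.$$

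Optimizing $\lambda$ finishes the proof. ■

### 3.3 Splitting a length into orthogonal parts

We observe the walk once per scale. Let $z_0=Z_0$ and $z_j=Z_{s_j/\tau}$ for $1\le j\le m$. Let $z_{m+1}=*$ be a constant. For $0\le j\le m$, let $\pi_j$ be the law of $(z_j,z_{j+1})$.

A *chain* is a tuple $q=(q_0,\dots,q_m)$, where $q_j$ is a distribution on the support of $\pi_j$, and the second marginal of $q_j$ equals the first marginal of $q_{j+1}$. The chains form a polytope, and $\pi=(\pi_0,\dots,\pi_m)$ lies in its relative interior. For chains $q$ and $p$ define

$$K_j(q\|p)=\sum_{a,b}q_j(a,b)\ln\frac{q_j(a\mid b)}{p_j(a\mid b)}.$$

This is nonnegative, and it is convex in $q$ by the log-sum inequality. The chain rule and data processing give

$$K_j(q\|p)\le D(q_j\|p_j)\le\sum_{i\ge j}K_i(q\|p).\tag{4}$$

The next lemma is the heart of the argument.

**Lemma 5** *Let $\beta_0,\dots,\beta_m>0$ satisfy $\beta_{j+1}\ge2\beta_j$, and let $y_j$ be a real vector indexed by the support of $\pi_j$. For $g:V\to\mathbb R$ and a chain $q$, let*

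$$\Phi_g(q)=\sum_{a,b}q_0(a,b)g(a)+\sum_j\langle y_j,q_j\rangle+\sum_j\beta_jK_j(q\|\pi).$$

*There are chains $p^g$, one for each $g$, such that:*

- *(a) $\Phi_g(q)-\Phi_g(p^g)=\sum_j\beta_jK_j(q\|p^g)$ for every chain $q$.*
- *(b) $\sum_j\big(\beta_j\|p^g_j-p^{g'}_j\|_1\big)^2\le\frac43\|g-g'\|_\infty^2$ for all $g$ and $g'$.*

*Proof:* Set $F_0=g$, and for $j=0,\dots,m$ define

$$F_{j+1}(b)=-\beta_j\ln\sum_a\pi_j(a\mid b)\,e^{-(F_j(a)+y_j(a,b))/\beta_j},$$

$$p_j(a\mid b)=\pi_j(a\mid b)\,e^{(F_{j+1}(b)-F_j(a)-y_j(a,b))/\beta_j}.$$

Starting from $z_{m+1}=*$, these conditional distributions generate $z_m,\dots,z_0$ in turn. Let $p^g$ consist of the laws of the consecutive pairs.

Substituting the formula for $p_j(a\mid b)$ into $K_j(q\|\pi)$ cancels the $y_j$ terms, and the $F_j$ terms telescope. What remains is $\Phi_g(q)=F_{m+1}(*)+\sum_j\beta_jK_j(q\|p^g)$. This proves (a).

For (b), replace $g$ by $(1-t)g+tg'$, and let a dot denote the derivative in $t$. Then

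$$\dot F_0=g'-g,\qquad\dot F_{j+1}(b)=\sum_ap_j(a\mid b)\dot F_j(a).$$

So $\dot F_{m+1}(*),\dot F_m(z_m),\dots,\dot F_0(z_0)$ is a martingale for the process generated by the $p_j$. Its differences $M_j=\dot F_j(z_j)-\dot F_{j+1}(z_{j+1})$ are orthogonal, and hence

$$\sum_j\mathbb EM_j^2\le\|g-g'\|_\infty^2.$$

The probability of a sequence $(z_i,\dots,z_m)$ is $\prod_{j\ge i}p_j(z_j\mid z_{j+1})$. Its logarithmic derivative is $-\sum_{j\ge i}M_j/\beta_j$. Since $p_i$ is a marginal of this law,

$$\|\dot p_i\|_1^2\le\Big(\mathbb E\Big|\sum_{j\ge i}\frac{M_j}{\beta_j}\Big|\Big)^2\le\sum_{j\ge i}\frac{\mathbb EM_j^2}{\beta_j^2}.$$

It follows that

$$\sum_i\beta_i^2\|\dot p_i\|_1^2\le\sum_j\mathbb EM_j^2\sum_{i\le j}\frac{\beta_i^2}{\beta_j^2}\le\frac43\|g-g'\|_\infty^2.$$

Integrating over $t\in[0,1]$ and applying Minkowski's inequality gives (b). ■

Our regions come from the following convex program. It has a parameter $\gamma>0$ and one chain $q^x$ for each vertex $x$.

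$$\Psi(\gamma)=\min\ \mathbb E_{x\sim\mu}\Big[\sum_{a,b}q^x_0(a,b)\,d(x,a)+\gamma\sum_js_jK_j(q^x\|\pi)\Big]\qquad\textbf{(CP}_\gamma\textbf{)}$$

$$\text{s.t.}\qquad\mathbb E_{x\sim\mu}\,q^x_j=\pi_j\qquad\text{for } 0\le j\le m.$$

In words, each vertex picks a walk that starts nearby, and pays for revealing information about itself at each scale. For each $j$, the map $x\mapsto q^x_j$ is a soft partition. We denote its boundary by $\partial_j$ and its information by $J_j=\mathbb E_xD(q^x_j\|\pi_j)$.

A feasible solution is *accurate* if its value is at most $\Psi(\gamma)+\varepsilon$, where

$$\varepsilon=\min\left\{1,\ \frac{s_0\,\mu_{\min}}{18\gamma\,w(E)^2}\right\},\qquad\mu_{\min}=\min_x\mu(x).$$

**Lemma 6** *Every accurate solution of* (**CP**$_\gamma$) *satisfies $\sum_j(\gamma s_j\partial_j)^2\le4$.*

*Proof:* The constraints are affine, and the feasible solution $q^x\equiv\pi$ lies in the relative interior of the domain. Hence Lagrange multipliers $y_j$ exist [21, Theorem 28.2]. Put $\beta_j=\gamma s_j$. Up to a constant, the Lagrangian is $\mathbb E_x\Phi_{d(x,\cdot)}(q^x)$. By Lemma 5(a) and (4), the optimal solution is therefore $p^x:=p^{d(x,\cdot)}$.

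For an edge $uv$ we have $\|d(u,\cdot)-d(v,\cdot)\|_\infty\le\ell_{uv}$. By Lemma 5(b), the vector $(\beta_j\|p^u_j-p^v_j\|_1)_j$ has Euclidean norm at most $1.2\,\ell_{uv}$. Sum these vectors with weights $w_{uv}$. For the optimal solution, the vector $(\beta_j\partial_j)_j$ then has norm at most $1.2$.

Now let $(q^x)$ be accurate. The Lagrangian equals the objective on feasible solutions, so Lemma 5(a) gives $\mathbb E_x\sum_j\beta_jK_j(q^x\|p^x)\le\varepsilon$. By (4) and Pinsker's inequality,

$$\|q^x_j-p^x_j\|_1\le\sqrt{\frac{2\varepsilon}{\beta_0\mu_{\min}}}\le\frac1{3\gamma\,w(E)}.$$

Each $\partial_j$ thus exceeds its value at the optimum by at most $2/(3\gamma)$. Since $(\sum_js_j^2)^{1/2}\le1.2$, the norm increases by at most $0.8$. ■

### 3.4 Proof of Lemma 1

Let $\gamma_i=2^i/(m+1)$, and let $k$ be the least integer with $\gamma_k\ge16R(m+1)$. For each $i=0,\dots,k$ we take an accurate solution of (**CP**$_{\gamma_i}$) and sweep all of its regions $x\mapsto q^x_j(a,b)$. By Lemmas 2 and 6, the solution for each such $\gamma$ satisfies

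$$\sum_j(\gamma s_jJ_j)^2\le4.\tag{5}$$

We also sweep the functions $d(z,\cdot)$ for all $z\in V$.

*The optimum starts small.* Let $q^x_j$ be the law of $(z_j,z_{j+1})$ given $z_0=x$. This solution is feasible, and its distance term is zero. By the Markov property, $J_j=I(z_0;z_j)$. This is at most $4/s_j$ for $j\ge1$ by Lemma 3, and at most $\ln n\le1/s_0$ for $j=0$. By (4), $\Psi(\gamma_0)\le4(m+1)\gamma_0=4$.

*The optimum grows slowly.* Use the accurate solution for $\gamma_i$ as a feasible solution for $\gamma_{i+1}=2\gamma_i$. By (4), (5) and Cauchy–Schwarz,

$$\Psi(\gamma_{i+1})\le\Psi(\gamma_i)+1+\gamma_i\sum_js_jJ_j\le\Psi(\gamma_i)+3\sqrt{m+1}.$$

From now on we work with the accurate solution for $\gamma_k$. Draw $x\sim\mu$, and let $(z_j,z_{j+1})$ have law $q^x_j$ given $x$. The two bounds above, together with (5), give

$$\mathbb E\,d(x,z_0)\le5+3k\sqrt{m+1},\qquad s_jJ_j\le\frac2{\gamma_k}\le\frac1{8R(m+1)}.$$

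*The walk stays close to $x$.* For $j<m$, feasibility says that $(z_j,z_{j+1})$ is distributed as the endpoints of a stationary walk of $T$ steps, where $\tau T\le s_{j+1}=Rs_j$. By Lemma 4,

$$\mathbb E\,d(x,z_{j+1})-\mathbb E\,d(x,z_j)\le2\sqrt{6Rs_jJ_j+3s_{j+1}}\le\frac2{\sqrt{m+1}}+4\sqrt{s_{j+1}}.$$

These inequalities telescope, because consecutive marginals of a chain agree. Since $4\sum_j\sqrt{s_j}\le14$, we obtain

$$\mathbb E\,d(x,z_m)\le\rho:=19+(3k+2)\sqrt{m+1}.$$

*Some ball is large.* By Markov's inequality, $d(x,z_m)\le2\rho$ with probability at least $1/2$. Moreover $I(x;z_m)=J_m\le1/8$, so the law of $(x,z_m)$ is within total variation distance $1/4$ of $\mu\times\mu$. Hence some vertex $z$ has $\mu\{x:d(z,x)\le2\rho\}\ge1/4$.

For $r\ge2\rho$, the set $S_r=\{x:d(z,x)>r\}$ has measure at most $3/4$. It has been swept, so (1) gives $w(\delta(S_r))\ge\mu(S_r)/4$. Therefore

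$$\mathbb E_{x\sim\mu}\,d(z,x)\le2\rho+4\int_0^\infty w(\delta(S_r))\,dr\le2\rho+4\sum_ew_e\ell_e=2\rho+4.$$

So the average distance is at most $4\rho+8$. Finally, $m=O(\ln\ln n/\ln\ln\ln n)$ and $k=O(\ln\ln\ln n)$, which gives $\rho=O(\Lambda)$. This proves Lemma 1. ■

## 4 Flow-expander decomposition

Figure 1 turns Lemma 1 into an algorithm for the fine-grained gap.

---

**Input:** A graph $G$ with capacities $c$, node weights $A$ and at least two vertices, and a parameter $\phi>0$. Let $\alpha\ge\max\{2,2C_0\Lambda\}$ be an integer of size $O(\Lambda)$.

**Output:** A certificate that $G$ is a $\phi$-flow expander, or an $\alpha$-sparse set.

---

1. If $G$ is disconnected, return its lightest component.
2. Solve (**FE-LP**). If $\tilde z\ge\phi A(V)$, report that $G$ is a $\phi$-flow expander.
3. Set $w_e=c_e/(\alpha\phi A(V))$. Scale the LP solution so that $\sum_ew_e\ell_e=1/2$, and then add $1/(2w(E))$ to every length.
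4. Sweep the functions $P^t(\cdot,z)$ and $d(z,\cdot)$, for $z\in V$ and $0\le t\le1/\tau$.
5. For $i=0,\dots,k$, compute an accurate solution of (**CP**$_{\gamma_i}$) and sweep its regions.
6. Return a cheap set found by one of the sweeps.

---

Figure 1: Algorithm *Sparse-Set*

Suppose the algorithm reaches Step 3. The LP solution has average distance at least 1 and $\sum_ew_e\ell_e<1/\alpha$. After Step 3 we therefore have $\sum_ew_e\ell_e=1$ and average distance more than $\alpha/2\ge C_0\Lambda$. By the proof of Lemma 1, some sweep finds a cheap set. By the choice of $w$, every cheap set is $\alpha$-sparse.

For the running time, suppose that $c$ and $A$ are polynomially bounded integers and $\phi$ is rational. We may assume that $1/A(V)\le\phi\le c(E)$. Below this range every connected graph is a $\phi$-flow expander, and above it the lightest vertex is an $\alpha$-sparse set. Then $w_e$, $1/w_e$, $1/\ell_e$, $1/\tau$ and $1/\varepsilon$ are all polynomially bounded. In particular, the powers of $P$ can be computed exactly.

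Each program (**CP**$_\gamma$) minimizes a convex function over an explicit rational polytope with $O(mn^3)$ variables. The ellipsoid method [12] returns an accurate solution in polynomial time. To keep its gradients bounded, add the constraints $q^x_j\ge\eta\pi_j$. Mixing the optimum with the solution $q^x\equiv\pi$ shows that this costs at most $\eta\max_{x,y}d(x,y)$, which is less than $\varepsilon/2$ for a suitable $\eta$ of polynomial bit size. The sweeps can replace each logarithm by a rational upper estimate within a factor of 2, which at most doubles $\alpha$. We have proved the following.

**Theorem 7** *A graph that is not a $\phi$-flow expander has an $\alpha$-sparse set with $\alpha=O(\sqrt{\log\log n\cdot\log\log\log n})$. For polynomially bounded integer capacities and node weights, a deterministic polynomial-time algorithm either finds such a set or certifies that the graph is a $\phi$-flow expander.*

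To decompose a graph, we start from the single part $V$ and apply Theorem 7 to each part $G[Q]$. Whenever it returns a set $S$, we split $Q$ into $S$ and $Q\setminus S$ and recurse on both. There are fewer than $n$ splits.

Consider the potential $\sum_QA(Q)\ln A(Q)$. A split lowers it by at least $A(S)\ln(A(Q)/A(S))$, and cuts capacity at most $\alpha\phi$ times this amount. The potential starts at $A(V)\ln A(V)$. It never falls below $\sum_vA(v)\ln A(v)$, which is at least $A(V)\ln(A(V)/n)$. So the total capacity cut is at most $\alpha\phi A(V)\ln n$.

**Theorem 8** *Every graph has a partition into $\phi$-flow expanders that cuts capacity*

$$O\left(\phi A(V)\log n\sqrt{\log\log n\cdot\log\log\log n}\right).$$

*For polynomially bounded integer capacities and node weights, and in particular for unweighted graphs, it can be found in deterministic polynomial time.*

## 5 A lower bound on the fine-grained gap

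We now construct unweighted graphs in which all cuts are large but the average distance is also large. In this section $\lesssim$ and $\gtrsim$ hide absolute constants.

We use the following standard consequence of edge expansion. If a graph on a vertex set $U$ has edge expansion at least $\eta$, then every function $f:U\to\mathbb R$ with mean $\bar f$ satisfies

$$\sum_{u\in U}|f(u)-\bar f|\le\frac2\eta\sum_{uv}|f(u)-f(v)|.\tag{6}$$

### 5.1 The construction

*The base graph.* Let $q\equiv1\pmod4$ be a large prime. Lubotzky, Phillips and Sarnak [15] construct a 14-regular graph $B$ on $\Theta(q^3)$ vertices, with second eigenvalue at most $2\sqrt{13}$ and girth at least $2\log_{13}q$. Set $L=\lfloor\log_2q\rfloor$ and $t=\lfloor\log_{13}q\rfloor$.

By Petersen's theorem $B$ has a 2-factor. Orient its cycles to obtain a permutation $\sigma$ of the vertices. We call the other edges *plain*. They form a 12-regular graph with second eigenvalue at most $2\sqrt{13}+2<10$, and hence with edge expansion at least 1. We also partition the vertices of $B$ into classes $B_1,\dots,B_L$, each of size at least $|B|/(2L)$.

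Each vertex $b$ receives a vector $h_b\in\{-1,0,1\}^L$. The *displacement* of a walk in $B$ is obtained by adding $h_b$ for each step from $b$ to $\sigma(b)$, and subtracting $h_b$ for each step from $\sigma(b)$ to $b$. Plain edges contribute nothing.

**Lemma 9** *For an absolute constant $C_1$ and all large $q$, the vectors $h_b$ can be chosen so that:*

- *(a) every vector of $\{-1,0,1\}^L$ occurs at least $\frac123^{-L}|B|$ times;*
- *(b) every walk of at most $t$ steps has displacement of $\ell_1$-norm at most $C_1t\sqrt L$.*

*Proof:* Choose the vectors independently and uniformly. Since $|B|=\Theta(8^L)$, a Chernoff bound shows that (a) holds with probability $1-o(1)$.

The girth exceeds $t$. So removing immediate reversals turns a walk of at most $t$ steps into a simple path with the same displacement. Fix such a path and a sign vector $\zeta\in\{\pm1\}^L$. The inner product of $\zeta$ with the displacement is a sum of at most $tL$ independent mean-zero variables in $[-1,1]$. By Hoeffding's inequality, it exceeds $C_1t\sqrt L$ with probability at most $e^{-C_1^2t/2}$. There are at most $|B|\cdot14^{t+1}\cdot2^L=e^{O(t)}$ choices of path and sign vector, so (b) follows for a large enough $C_1$. ■

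*The levels.* For $i=1,\dots,L$ let

$$N_i=2^{L+i},\qquad r_i=2^{2L-i},\qquad W=N_ir_i=2^{3L}.$$

Level $i$ consists of a *dial* $\theta_i\in\mathbb Z_{8r_i}$ and a *lamp* $\xi_i\in X_i$. Here $X_i$ is a cubic graph on $2^{N_i}$ vertices whose edge expansion is at least an absolute constant; random cubic graphs have this property [8]. By Vizing's theorem we may color the edges of $X_i$ properly with colors $a\in\{0,1,2,3\}$. *Zone* $a$ of the dial is $\{2ar_i,\dots,(2a+1)r_i-1\}$. Different zones are at cyclic distance at least $r_i$.

*The graph.* The vertices of $G$ are the triples $(b,\theta,\xi)$ with $b\in B$, $\theta=(\theta_1,\dots,\theta_L)$ and $\xi=(\xi_1,\dots,\xi_L)$. There are three kinds of edges.

- *Plain edges* move $b$ along a plain edge of $B$ and change nothing else.
- *Dial edges* join $(b,\theta,\xi)$ to $(\sigma(b),\theta+h_b,\xi)$.
- *Lamp edges* are present when $b\in B_i$ and $\theta_i$ lies in zone $a$. They move $\xi_i$ along an edge of color $a$ and change nothing else.

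The graph is simple, and every degree is 14 or 15. Level $i$ has at most $2^{2N_i}$ states. The number $n$ of vertices therefore satisfies $\ln n=\Theta(N_L)=\Theta(4^L)$, and so $L=\Theta(\log\log n)$.

### 5.2 All cuts are large

**Lemma 10** *Every set $S$ with $0<|S|\le n/2$ satisfies $|\delta(S)|\gtrsim\frac1W|S|\ln\frac n{|S|}$.*

*Proof:* Let $f=\mathbf 1_S$, $p=|S|/n$ and $\partial=|\delta(S)|/n$. Write $\|\cdot\|$ for the $L_1$ norm under the uniform distribution on vertices. Let $g$ be the average of $f$ over $b$, and let $E_i$ denote averaging over $(\theta_i,\xi_i)$. Applying (6) to the plain edges gives

$$\|f-g\|\lesssim\partial.\tag{7}$$

We first show that turning a single dial barely changes $g$. For $h\in\mathbb Z^L$ let $\Delta(h)=\|g(\theta+h,\xi)-g(\theta,\xi)\|$. Compare $g$ with $f$ at both ends of each dial edge. The map $(b,\theta)\mapsto(\sigma(b),\theta+h_b)$ is a bijection, so

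$$\mathbb E_b\,\Delta(h_b)\le2\|f-g\|+\partial\lesssim\partial.$$

By Lemma 9(a), $\mathbb E\,\Delta(h)\lesssim\partial$ also holds for uniform $h\in\{-1,0,1\}^L$. If $e_i$ is the $i$th unit vector, then $\Delta(e_i)\le\Delta(h)+\Delta(h+e_i)$. Averaging over the vectors $h$ with $h_i=0$ gives $\Delta(e_i)\lesssim\partial$. Hence the average $g_i$ of $g$ over $\theta_i$ satisfies

$$\|g-g_i\|\le8r_i\,\Delta(e_i)\lesssim r_i\partial.\tag{8}$$

Next we handle the lamp. Fix a color $a$. Let $\iota$ be the involution that moves $\xi_i$ along its edge of color $a$, if it has one. Let $U$ be the set of vertices whose $i$th dial is in zone $a$, and let $U'\subseteq U$ consist of those with $b\in B_i$. Both sets are invariant under $\iota$. Every vertex of $U'$ is equal or adjacent to its image, so

$$\|(g\circ\iota-g)\mathbf 1_{U'}\|\le2\|f-g\|+2\partial\lesssim\partial.$$

Since $g$ does not depend on $b$, this gives $\|(g\circ\iota-g)\mathbf 1_U\|\lesssim L\partial\le r_i\partial$. By (8), we may replace $g$ by $g_i$ at a further cost of $O(r_i\partial)$. The function $g_i$ does not depend on $\theta_i$, and $U$ has density $1/8$. Thus $\|g_i\circ\iota-g_i\|\lesssim r_i\partial$. Sum over the four colors, apply (6) in $X_i$, and use (8) again. We get

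$$\|g-E_ig\|\lesssim r_i\partial.\tag{9}$$

For $1\le k\le L+1$ let $g^{(k)}=E_kE_{k+1}\cdots E_Lg$, where $g^{(L+1)}=g$. Put $r_{L+1}=1$. The $E_i$ are commuting contractions, and the $r_i$ decrease geometrically. So (7) and (9) give

$$\|f-g^{(k)}\|\lesssim r_k\partial.$$

The function $g^{(k)}$ is nonnegative, has mean $p$, and depends only on the levels below $k$. If those levels have $M_k$ joint states, then $g^{(k)}\le pM_k$ everywhere. Choose the largest $k$ with $pM_k\le1/2$. It exists because $M_1=1$. Then $f-g^{(k)}\ge1/2$ on $S$, and so $\partial\gtrsim p/r_k$.

It remains to check that $\ln(1/p)\lesssim W/r_k$. If $k\le L$, maximality gives $\ln(1/p)<\ln(2M_{k+1})\lesssim N_k=W/r_k$. If $k=L+1$, then $\ln(1/p)\le\ln n\lesssim W$. ■

### 5.3 Distances are large

**Lemma 11** *With probability at least $1/2$, two independent uniform vertices of $G$ are at distance at least $W\sqrt L/(8C_1)$.*

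*Proof:* A ball of radius $N_i/2$ in $X_i$ has at most $3\cdot2^{N_i/2}$ vertices. So with probability at least $1/2$, the lamps of the two vertices are more than $N_i/2$ apart in $X_i$ for every $i$. Assume that this happens, and take any path between the two vertices.

Divide the path into consecutive *blocks* of $t$ edges, leaving fewer than $t$ edges at the end. Each block projects to a walk in $B$. The displacement of that walk, reduced modulo the dial sizes, is the change in $\theta$ across the block.

Fix $i$. List the lamp edges of level $i$ in the order the path uses them, and group them into maximal runs of one color. A color class is a matching, so each run moves $\xi_i$ a distance of at most 1. Hence there are more than $N_i/2$ runs.

Between two consecutive runs, $\theta_i$ travels from one zone to another, a distance of at least $r_i$. Each edge changes $\theta_i$ by at most 1. All but at most $2t$ edges of this stretch lie in blocks that are contained in the stretch. The $i$th coordinates of the displacements of these blocks therefore have absolute values summing to at least $r_i-2t\ge r_i/2$. Different stretches contain different blocks. So, over all blocks, coordinate $i$ contributes at least $(N_i/2-1)r_i/2\ge W/8$.

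Summing over $i$, the displacements of the blocks have total $\ell_1$-norm at least $LW/8$. By Lemma 9(b), each block contributes at most $C_1t\sqrt L$. The path thus has at least $W\sqrt L/(8C_1)$ edges. ■

Since all degrees are 14 or 15, volume and cardinality agree up to constant factors. By Lemma 11, any routing of the product demand has total length $\gtrsim nW\sqrt L$. There are $O(n)$ edges, so its congestion is $\gtrsim W\sqrt L$. Hence $G$ is not a $\phi$-flow expander for $\phi=C_2/(W\sqrt L)$, where $C_2$ is a large enough constant.

Now let $0<\mathrm{vol}(S)\le\mathrm{vol}(V)/2$, so that $|S|\le15n/28$. Apply Lemma 10 to $S$, or to its complement if $|S|>n/2$. This gives

$$|\delta(S)|\gtrsim\frac1W\,\mathrm{vol}(S)\ln\frac{\mathrm{vol}(V)}{\mathrm{vol}(S)},$$

and $1/W=\phi\sqrt L/C_2$. We conclude:

**Theorem 12** *For infinitely many $n$ there are a simple unweighted $n$-vertex graph $G$ of maximum degree 15 and a value $\phi\in(0,1)$ such that $G$ is not a $\phi$-flow expander, yet every set $S$ with $0<\mathrm{vol}(S)\le\mathrm{vol}(V)/2$ satisfies*

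$$|\delta(S)|\ge\Omega\left(\sqrt{\log\log n}\right)\cdot\phi\,\mathrm{vol}(S)\ln\frac{\mathrm{vol}(V)}{\mathrm{vol}(S)}.$$

## 6 Open problems

Whether flow-expander decomposition is possible with overhead $O(\log n)$ remains open. Theorem 12 does not exclude this. It shows that such a bound cannot come from a constant fine-grained gap, so one would have to amortize over several cuts.

It would also be good to close the factor of $\sqrt{\log\log\log n}$ between Theorems 7 and 12. In our proof it comes from the repeated doubling of $\gamma$ in Section 3.4, and we expect that the lower bound is the truth.

## References

[1] A. Anand. Greedy region growing: Improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237, 2026.

[2] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd edition. Wiley, 2006. (Background on entropy.)

[3] S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.*, 43, 2006. (Background on expansion.)

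[4] N. Bansal, A. Jambulapati, and T. Saranurak. Expander decomposition with almost optimal overhead. In *ICALP*, 2026.

[5] N. Bansal, D. Katzelnick, and R. Schwartz. On approximating cutwidth and pathwidth. In *FOCS*, 2024.

[6] S. Barman and S. Chawla. Region growing for multi-route cuts. In *SODA*, 2010. Posted on arXiv in August 2009.

[7] S. G. Bobkov and C. Houdré. Some connections between isoperimetric and Sobolev-type inequalities. *Mem. Amer. Math. Soc.*, 129, 1997.

[8] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.*, 9, 1988.

[9] J. Brieussel and T. Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. *Ann. of Math.*, 193, 2021.

[10] G. Even, J. Naor, S. Rao, and B. Schieber. Divide-and-conquer approximation algorithms via spreading metrics. *J. ACM*, 47, 2000.

[11] N. Garg, V. V. Vazirani, and M. Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. *SIAM J. Comput.*, 25, 1996.

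[12] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[13] R. Kannan, S. Vempala, and A. Vetta. On clusterings: Good, bad and spectral. *J. ACM*, 51, 2004.

[14] T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM*, 46, 1999.

[15] A. Lubotzky, R. Phillips, and P. Sarnak. Ramanujan graphs. *Combinatorica*, 8, 1988.

[16] T. J. Lyons and W. A. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque*, 157–158, 1988.

[17] L. Miclo. Remarques sur l'hypercontractivité et l'évolution de l'entropie pour des chaînes de Markov finies. *Séminaire de Probabilités XXXI*, 1997.

[18] A. Naor, Y. Peres, O. Schramm, and S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. *Duke Math. J.*, 134, 2006.

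[19] D. Panchenko. *The Sherrington–Kirkpatrick Model*. Springer, 2013.

[20] R. Diestel. *Graph Theory*, 5th edition. Springer, 2017. (The theorems of Petersen and Vizing.)

[21] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[22] P. D. Seymour. Packing directed circuits fractionally. *Combinatorica*, 15, 1995.

[23] D. A. Spielman and S.-H. Teng. Spectral sparsification of graphs. *SIAM J. Comput.*, 40, 2011.
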